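\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{A Direct Proof of A Priori Bounds for Critical Radial Wave Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiodaroli-Krieger-L\"uhrmann that radial wave maps from $\R^{1+2}$ into $\bS^m$ with classical data are globally regular, obey a scattering norm bound depending only on the energy $E$, and scatter. The bound we obtain is explicit, of size $E^{1/2}e^{CE}$. The Belinskii-Zakharov linear system expresses the values of the map on the axis through an ordinary differential equation on the initial slice, and this leads to a Morawetz estimate at every energy. The rest is integration by parts and integration along null rays. No small data theory, renormalization, profile decomposition or rigidity argument is needed.
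\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A map $\phi\colon\R^{1+2}\to\bS^m\subset\R^{m+1}$, $m\ge1$, is a wave map if
\begin{equation*}\tag{WM}
 \partial_t^2\phi-\Delta\phi=\bigl(|\nabla_x\phi|^2-|\partial_t\phi|^2\bigr)\phi .
\end{equation*}
We prescribe radial data $\phi[0]=(\phi,\partial_t\phi)|_{t=0}\colon\R^2\to T\bS^m$ which are \emph{classical}, that is, smooth and equal to a constant $(\phi_\infty,0)$ outside a disc. The energy
\[
 E=\frac12\int_{\R^2}|\nabla_{t,x}\phi|^2\,dx
\]
is conserved and is unchanged by the rescaling $\phi(t,x)\mapsto\phi(\lambda t,\lambda x)$. Our purpose is to give a new proof of the main theorem of Chiodaroli-Krieger-L\"uhrmann~\cite[Theorem 1.1]{CKL}, in the following quantitative form.

\begin{thm}\label{thm:main}
For all radial classical data of energy $E$, (WM) has a unique global smooth solution $\phi$, and
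\[
 \|\phi\|_S\le K(E):=C\delta^{-\frac12}E^{\frac12}e^{CE}.
\]
Here $C$ depends only on $m$, and $S$ is the scattering norm of~\cite{CKL}, with its exponents kept at an arbitrarily small distance $\delta>0$ from the forbidden endpoints. Moreover, there are $(f_\pm,g_\pm)\in\dot H^1_x\times L^2_x$ such that
\[
 \lim_{t\to\pm\infty}\bigl\|\nabla_{t,x}\phi(t)-\nabla_{t,x}S(t)(f_\pm,g_\pm)\bigr\|_{L^2_x}=0,
\]
where $S(t)$ is the free wave propagator.
\end{thm}

The norm is recalled in Section~\ref{sec:spaces}. The parameter $\delta$ is not displayed in~\cite{CKL}, but it cannot be dispensed with, and the factor $\delta^{-1/2}$ is sharp; see Remark~\ref{rem:delta}.

\subsection{History and motivation}

Christodoulou and Tahvildar-Zadeh~\cite{CTZ1,CTZ2} proved regularity of radial wave maps of small energy, and regularity and decay at large energy under a convexity assumption on the target. Struwe~\cite{Struwe1,Struwe2} obtained regularity for spheres and for general compact targets by a blowup analysis, and Nahas~\cite{Nahas} studied scattering. Zhou~\cite{Zhou} later gave a simpler proof of the small energy step by means of a div-curl lemma, relying on Struwe's work for large energies. The bound by a function of the energy is due to~\cite{CKL}. There it is obtained by contradiction, through the Kenig-Merle method~\cite{KM} in the form developed by Krieger-Schlag~\cite{KS}, together with the microlocal gauges of Tao~\cite{Tao} and Sterbenz-Tataru~\cite{ST}.

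We use instead that the radial equation is integrable. Its linear system goes back to Belinskii-Zakharov~\cite{BZ} and Maison~\cite{Maison}, and the associated Riemann-Hilbert problem to Hauser-Ernst~\cite{HE} and Breitenlohner-Maison~\cite{BM}. For cylindrical gravitational waves, where the target is the hyperbolic plane, it is well known that the jump matrix is given by the values of the field on the axis; see Varzugin~\cite{Varzugin} and the survey~\cite{KorS}. Lemma~\ref{lem:axis} below is this known fact, adapted to the sphere. What is new here, as far as we know, is its use for estimates at the energy level (Propositions~\ref{prop:osc} and~\ref{prop:trace}) and the direct passage from these to the $S$ norm. Extracting Sobolev bounds from conserved scattering data is in the spirit of Killip-Vi\c{s}an-Zhang~\cite{KVZ}.

The method depends on radial symmetry and on the symmetry of the target. It bypasses, and does not reprove, the profile decomposition developed in~\cite{CKL}.

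\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Write $r=|x|$ and $\partial_\pm=\partial_t\pm\partial_r$.

\medskip
\noindent{\it The values on the axis.} A nonlinear version of Poisson's formula gives $\phi(\cdot,0)$ in terms of the data on any time slice. Conversely, comparing two Fourier coefficients in the Riemann-Hilbert relation bounds $|\phi(t,r)-\phi(t,0)|$ by the mean oscillation of $\phi(\cdot,0)$ over $[t-r,t+r]$. Neither step requires smallness. The Poisson formula defines a Lipschitz function on the whole time axis, and this excludes blowup.

\medskip
\noindent{\it Two spacetime estimates.} The same formula bounds $\phi(\cdot,0)$ in $\dot H^{1/2}(\R)$ in terms of the energy. Combined with the oscillation bound and one divergence identity, this gives
\[
 \iint\frac{|\phi(t,r)-\phi(t,0)|^2}{r^2}\,dr\,dt+\iint r^2|\partial_+\phi|^2|\partial_-\phi|^2\,dr\,dt\lesssim Ee^{CE}.
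\]

\medskip
\noindent{\it Dyadic estimates.} The nonlinearity is now a source term of known size. A linear multiplier estimate controls each Littlewood-Paley piece of $\phi$, with a small loss at large $r$. We remove the loss by integrating along null rays and using that the nonlinearity is normal to the sphere. The resulting bound dominates the $S$ norm and leads to scattering.

\medskip
\noindent{\it Organization of the paper.} Sections~\ref{sec:prelim} and~\ref{sec:spaces} contain the notation, the basic identities and the norms. Section~\ref{sec:axis} treats the linear system, and Section~\ref{sec:regularity} proves global regularity. The spacetime estimates are in Section~\ref{sec:spacetime}, the $S$ norm bound is in Section~\ref{sec:dyadic}, and scattering is in Section~\ref{sec:scattering}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\it Notation and conventions.} Constants $C$ and implicit constants depend only on $m$, except in $\lesssim_\phi$, where they may depend on the initial data. We write $\nabla=\nabla_{t,x}$ and $\jp{x}=(1+|x|^2)^{1/2}$. Integrals $dx$ are over $\R^2$ and integrals $dr$ are over $(0,\infty)$. The right-hand side of (WM) is
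\[
 N=n\phi,\qquad n=|\nabla_x\phi|^2-|\partial_t\phi|^2=-\partial_+\phi\cdot\partial_-\phi .
\]

\medskip
\noindent{\it Local theory.} The only result on wave maps that we quote is subcritical local well-posedness, in $H^2\times H^1$ and with persistence of regularity~\cite{KlM,KlS,SS}. Radial classical data have a unique smooth solution on a maximal open interval $I\ni0$. It is radial, conserves energy, and equals $\phi_\infty$ for $r\ge R+|t|$, for some $R>0$. If $I$ has a finite endpoint, then $\|\nabla^2\phi(t)\|_{L^2_x}$ is unbounded near it.

\medskip
\noindent{\it Littlewood-Paley projections.} Let $P_{\le k}$ be the multiplier $\varphi(2^{-k}|\xi|)$, where $\varphi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $P_k=P_{\le k}-P_{\le k-1}$ and $\phi_k=P_k\phi$. Convolutions with Schwartz kernels are dominated by
\[
 \Lambda F(x)=\int\jp{x-y}^{-10}|F(y)|\,dy,
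\]
and $\Lambda$ is bounded on $L^2(\jp{r}^{2\sigma}dx)$ for $|\sigma|\le2$. In particular,
\begin{equation}\label{eq:bernstein}
 |\psi|+|\nabla\psi|+|\nabla_x^2\psi|\lesssim\Lambda(\nabla\psi)\quad\text{if $\psi$ has Fourier support in }|\xi|\sim1 .
\end{equation}
The integral of $\jp{x-y}^{-2}$ in $y$ over any circle, with respect to arc length, is $O(1)$. For radial $F$ it follows that
\begin{equation}\label{eq:radial}
 \Lambda F(r)\lesssim\int_0^\infty\jp{r-r'}^{-8}|F(r')|\,dr',\qquad \Lambda F(r)\lesssim\jp{r}^{-1}\|F\|_{L^1_x}.
\end{equation}
For the second bound, average over the circle $|x|=r$.

\medskip
\noindent{\it Matrix form of the equation.} Fix real symmetric matrices $\Gamma_0,\dots,\Gamma_m$ with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}\Id$, for instance $\Gamma_j=\sigma_3^{\otimes j}\otimes\sigma_1\otimes\Id_2^{\otimes(m-j)}$ in terms of Pauli matrices. We use the Hilbert-Schmidt inner product, normalized by $|\Id|=1$. On real antisymmetric matrices the form $A\cdot[B,C]$ is alternating. Set
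\[
 g=\sum_j\phi^j\Gamma_j,\qquad J_\alpha=g\,\partial_\alpha g\quad(\alpha=t,r,+,-).
\]
The map $\phi\mapsto g$ is a linear isometry, and $g$ is symmetric with $g^2=\Id$. Hence $J_\alpha$ is antisymmetric, $gJ_\alpha g=-J_\alpha$, and $|J_\alpha|=|\partial_\alpha\phi|$. Since $(\partial_\alpha g)^2=|\partial_\alpha\phi|^2\Id$, (WM) gives $\partial_t(rJ_t)=\partial_r(rJ_r)$. Together with the identity $\partial_+J_--\partial_-J_++[J_+,J_-]=0$, this yields
\begin{equation}\label{eq:J}
 \partial_\mp J_\pm=\frac{J_+-J_-}{2r}\pm\frac12[J_+,J_-].
\end{equation}
We introduce
\[
 a=\sqrt r\,J_+,\qquad b=\sqrt r\,J_-,\qquad V=\frac1r\int_0^rJ_t\,r'\,dr',\qquad c=\frac{V}{2\sqrt r}.
\]
All four vanish on the axis. By the Cauchy-Schwarz and Hardy inequalities,
\begin{equation}\label{eq:hardy}
 |V|^2=4r|c|^2\lesssim E,\qquad \int\bigl(|a|^2+|b|^2+|c|^2\bigr)\,dr\lesssim E .
\end{equation}
From~\eqref{eq:J} and $\partial_\pm(rV)=\pm rJ_\pm$ we get
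\begin{equation}\label{eq:abc}
 \partial_-a=-\frac b{2r}+\frac{[a,b]}{2\sqrt r},\qquad
 \partial_+b=\frac a{2r}-\frac{[a,b]}{2\sqrt r},\qquad
 \partial_+c=\frac{a-3c}{2r},\qquad
 \partial_-c=\frac{3c-b}{2r}.
\end{equation}
In particular $\partial_+|b|^2=-\partial_-|a|^2=a\cdot b/r$. So the local energy $\eta=\frac12\int_0^r(|a|^2+|b|^2)\,dr'$ satisfies
\begin{equation}\label{eq:flux}
 0\le\eta\le E/\pi,\qquad\partial_+\eta=|a|^2,\qquad\partial_-\eta=-|b|^2 .
\end{equation}
These are the usual flux bounds: $a$ has $L^2$ norm $O(E^{1/2})$ on each ray $t-r=\mathrm{const}$, and so does $b$ on each ray $t+r=\mathrm{const}$.

\section{Function spaces}\label{sec:spaces}

We recall the norm of~\cite[Section 3]{CKL} and bound it by a simpler one. Fix $0<\delta<\frac12$. Suprema over $(q,p)$ run over $2\le q,p\le\infty$ with $\frac1q+\frac1p\le\frac12-\delta$, and $\chi$ denotes a smooth cutoff to the indicated region.

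\begin{defn}\label{def:S}
Set $\|\phi\|_S^2=\sum_{k\in\Z}\|\phi_k\|_{S_k}^2$, where
\begin{align*}
 \|\psi\|_{S_k}&=\|\nabla\psi\|_{L^\infty_tL^2_x}+\sup_{(q,p)}2^{(\frac1q+\frac2p-1)k}\|\nabla\psi\|_{L^q_tL^p_x}
 +\sup_{\delta\le\lambda<1}2^{(\frac12-\lambda)k}\|\chi_{\{r>2^{-k}\}}r^{-\lambda}\psi\|_{L^2_tL^\infty_x}\\
 &\quad+\sup_{\ell\in\Z}\|\chi_{\{r\sim2^\ell\}}r^{-\frac12}\nabla\psi\|_{L^2_tL^2_x}+\sum_\pm\|\partial_\pm\psi\|_{Z_k^\pm},\\
 \|F\|_{Z_k^\pm}&=\inf_{F=F'+F''}\Bigl\{\sup_{0<\lambda\le\frac12}2^{-(\frac12-\lambda)k}\|r^\lambda F'\|_{L^2_{t\pm r}L^\infty_{t\mp r}}+\|F'\|_{Y_k}+\|F''\|_{Y_k}\\
 &\hspace{2.6cm}+\sup_{(q,p)}\sup_{0<\lambda<1}2^{(\frac1q+\frac2p-1+\lambda)k}\sum_{\ell\in\Z}\|\chi_{\{r\sim2^\ell\}}r^\lambda F''\|_{L^q_tL^p_x}\Bigr\},\\
 \|F\|_{Y_k}&=\sup_{\delta\le\lambda<1}2^{-(\frac12+\lambda)k}\|\chi_{\{r>2^{-k}\}}r^{-\lambda}F\|_{L^2_tL^\infty_x}+\sup_{\ell\in\Z}\|\chi_{\{r\sim2^\ell\}}r^{-\frac12}F\|_{L^2_tL^2_x}.
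\end{align*}
\end{defn}

\begin{rem}\label{rem:delta}
In~\cite{CKL} the suprema are written over the open ranges $\lambda>0$ and $\frac1q+\frac1p<\frac12$. Taken literally, this makes the norm infinite even for small solutions. Indeed, let $\phi=(\cos\theta,\sin\theta,0,\dots,0)$, where $\theta\ne0$ is a radial free wave with $C_c^\infty$ data. Then $P_k\sin\theta=P_k\theta+O(t^{-3/2})$, while $\sup_{r\sim t}|P_k\theta|\gtrsim t^{-1/2}$ for a suitable $k$ and all large $t$. So the $L^2_tL^\infty_x$ norm with weight $r^{-\lambda}$ is at least a multiple of $\lambda^{-1/2}$ as $\lambda\to0$. The constants must therefore depend on the exponents. Theorem~\ref{thm:main} covers every exponent allowed in~\cite{CKL}.
\end{rem}

The norm that we shall actually estimate is
\[
 \|\psi\|_{W_k}=\sum_\pm\bigl\|(r+2^{-k})^{\frac12}\partial_\pm\psi\bigr\|_{L^2_{t\pm r}L^\infty_{t\mp r}} .
\]

\begin{lem}\label{lem:embedding}
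If $\psi$ is radial with Fourier support in $|\xi|\sim2^k$, then $\|\psi\|_{S_k}\lesssim\delta^{-1/2}\|\psi\|_{W_k}$.
\end{lem}

\begin{proof}
By scaling and homogeneity let $k=0$ and $\|\psi\|_{W_0}=1$. Then $|\partial_\pm\psi|\le\jp{r}^{-1/2}f^\pm(t\pm r)$ with $\|f^\pm\|_{L^2(\R)}\le1$. The $L^\infty_tL^2_x$ bound is immediate, and the $L^2_tL^2_x$ bounds follow by integrating first in $t$. For $0\le\lambda<1$ and $2\le p\le\infty$, \eqref{eq:bernstein}, \eqref{eq:radial} and Young's inequality in $r$ give
\[
 \bigl\|\jp{r}^{-\lambda}(|\psi|+|\nabla\psi|)(t)\bigr\|_{L^p_x}^2
 \lesssim\int\jp{r}^{\frac2p-2\lambda}|\nabla\psi|^2\,dr
 \lesssim\sum_\pm\int\jp{r}^{\frac2p-2\lambda-1}f^\pm(t\pm r)^2\,dr .
\]
By Young's inequality in $t$, the $L^{q/2}_t$ norm of the right-hand side is at most a constant times $\|\jp{r}^{2/p-2\lambda-1}\|_{L^{q/2}(dr)}$. This is $O(\delta^{-1})$ whenever $q\ge2$ and $\frac12-\frac1p-\frac1q+\lambda\ge\delta$. Taking $\lambda=0$ gives the Strichartz terms, and taking $(q,p)=(2,\infty)$ gives the $L^2_tL^\infty_x$ terms in $S_0$ and $Y_0$. In $Z_0^\pm$ we choose $F''=0$ and use $r^\lambda\le\jp{r}^{1/2}$ for $0<\lambda\le\frac12$.
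\end{proof}

\section{The linear system and the values on the axis}\label{sec:axis}

Throughout this section $\phi$ is a solution on its maximal interval $I$. For $w$ in the Riemann sphere minus $[t-r,t+r]$, put
\[
 s=\Bigl(\frac{w-t+r}{w-t-r}\Bigr)^{\frac12},\qquad\beta_\pm=\frac{1-s^{\pm1}}2,\qquad\cA_\pm=\beta_\pm J_\pm,
\]
with the principal branch of the root. Direct computation gives $2\beta_+\beta_-=\beta_++\beta_-$ and $\partial_\mp\beta_\pm=(\beta_--\beta_+)/(2r)$. With~\eqref{eq:J}, these imply
\[
 \partial_+\cA_--\partial_-\cA_++[\cA_+,\cA_-]=0 .
\]
Also $\cA_\pm=0$ on the axis. For $w\notin\R$ there is therefore a unique solution on $I\times[0,\infty)$ of
\begin{equation}\label{eq:lax}
 \partial_\pm\Phi=\Phi\cA_\pm,\qquad\Phi(t,0;w)=\Id .
\end{equation}
On each time slice it is determined by the ordinary differential equation
\begin{equation}\label{eq:ode}
 \partial_r\Phi=\tfrac14\Phi\bigl((1-s)J_+-(1-s^{-1})J_-\bigr).
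\end{equation}
This equation shows that $\Phi(t,r;\cdot)$ is holomorphic off $[t-r,t+r]$, including at $\infty$. Since $|s|^{\pm2}\le1+2r/|w-t\mp r|$, its coefficients are bounded in $L^{3/2}_{loc}(dr)$ uniformly in $w$. Hence they converge in $L^1_{loc}(dr)$ when $w$ approaches a real point from above or from below. Thus $\Phi(t,r;\cdot)$ extends continuously to each closed half plane, with invertible boundary values $\Phi(t,r;w\pm i0)$. For real $w$ and $r\le|w-t|$ the two boundary values agree and are orthogonal, because $s$ is real on $(0,r)$.

\begin{lem}[Poisson formula and jump relation]\label{lem:axis}
For $w\in\R$, the matrix
\begin{equation}\label{eq:poisson}
 M(w)=U\,g(t,|w-t|)\,U^{-1},\qquad U=\Phi(t,|w-t|;w),
\end{equation}
does not depend on $t\in I$. In particular $M(t)=g(t,0)$ for $t\in I$. Moreover,
\begin{equation}\label{eq:jump}
 \Phi(t,r;w\pm i0)\,g(t,r)=M(w)\,\Phi(t,r;w\mp i0)\qquad\text{for }r\ge|w-t| .
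\end{equation}
\end{lem}

\begin{proof}
Consider the connected open set $\{t\in I,\ r>|w-t|\}$. There the two boundary values of $s$ are finite, nonzero and opposite to each other. Passing to the limit in integral form, we see that $\Phi(\cdot\,;w\pm i0)$ solve the differential equations in~\eqref{eq:lax} with these values of $s$. If $\Phi$ solves the equations with $s$, then $gJ_\pm g=-J_\pm$ gives
\[
 \partial_\pm(\Phi g)=\Phi g\,(1-\beta_\pm)J_\pm=\Phi g\,\tfrac12(1+s^{\pm1})J_\pm,
\]
so $\Phi g$ solves them with $-s$. Consequently $\Phi(\cdot\,;w+i0)\,g\,\Phi(\cdot\,;w-i0)^{-1}$ is constant. Letting $r\downarrow|w-t|$ identifies the constant with~\eqref{eq:poisson}, for every $t\in I$. This proves~\eqref{eq:jump} with the upper signs. The other case follows from $M^2=g^2=\Id$.
\end{proof}

For $m=1$ the matrices $J_\pm$ commute, and~\eqref{eq:poisson} is Poisson's formula for the polar angle of $\phi$. Note that $M$ is defined on all of $\R$, whether or not $I=\R$. The main result of this section is that $M$ controls the solution away from the axis.

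\begin{prop}\label{prop:osc}
For $t\in I$ and $r>0$,
\[
 |\phi(t,r)-\phi(t,0)|^2+|V(t,r)|^2\lesssim e^{CE}\int_0^\pi|M(t+r\cos\theta)-M(t)|^2\,d\theta .
\]
\end{prop}

\begin{proof}
By translation and scaling let $(t,r)=(0,1)$. The function $X(z)=\Phi\bigl(0,1;\frac12(z+z^{-1})\bigr)$ is holomorphic in the unit disc and continuous on its closure. For large $w$ the coefficient in~\eqref{eq:ode} is $-rJ_t/(2w)+O(|w|^{-2})$, so
\[
 X(z)=\Id-zV(0,1)+O(z^2).
\]
By~\eqref{eq:jump},
\[
 X(e^{i\theta})\,g(0,1)-M(0)X(e^{-i\theta})=\bigl(M(\cos\theta)-M(0)\bigr)X(e^{-i\theta}).
\]
The Fourier coefficients of order $0$ and $1$ of the left-hand side are $g(0,1)-g(0,0)$ and $-V(0,1)g(0,1)$. By the Cauchy-Schwarz inequality, it remains to show that
\begin{equation}\label{eq:X}
 \int_0^{2\pi}|X(e^{i\theta})|^2\,d\theta\lesssim e^{CE}.
\end{equation}

Let $w=\cos\theta$ and $x=|w|$. Real antisymmetric terms in~\eqref{eq:ode} do not change $|\Phi|$. The other terms are present only for $r>x$, where $|s|^{\pm1}\le(2r/(r-x))^{1/2}$. Gronwall's inequality gives
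\[
 |X(e^{i\theta})|\le e^{C\Theta(x)},\qquad\Theta(x)=\int_x^1\frac{(|a|+|b|)(0,r)}{\sqrt{r-x}}\,dr .
\]
We conclude as in the proof of Trudinger's inequality. By~\eqref{eq:hardy} and Young's inequality, $\|\Theta\|_{L^j(0,1)}\lesssim\sqrt{jE}$ for all $j\ge1$. Summing the exponential series, we get $\int_0^1e^{\mu\Theta}dx\lesssim e^{C\mu^2E}$ for $\mu>0$. Since $|d\theta|=(1-x^2)^{-1/2}|dx|$ and $(1-x^2)^{-1/2}\in L^{3/2}(0,1)$, H\"older's inequality yields~\eqref{eq:X}.
\end{proof}

\section{Global regularity}\label{sec:regularity}

\begin{prop}\label{prop:global}
We have $I=\R$ and $\sup_{t,r}r|\nabla\phi|^2<\infty$.
\end{prop}

\begin{proof}
We first show that $M$ is Lipschitz on $\R$. Use~\eqref{eq:poisson} with $t=0$ and substitute $r=|w|\sigma$ in~\eqref{eq:ode}. Then $U$ is the value at $\sigma=1$ of the solution of a linear equation with antisymmetric coefficient
\[
 \sum_\pm\kappa_\pm(\sigma)\,|w|\,J_\pm(0,|w|\sigma),
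\]
where $\kappa_\pm\in L^1(0,1)$ depend only on the sign of $w$. As $J_\pm+r\partial_rJ_\pm$ is bounded at $t=0$, this coefficient is a Lipschitz function of $w$ with values in $L^1(0,1)$. The solutions are orthogonal, so Duhamel's formula shows that $U$ is Lipschitz in $w$. Hence so is $M$.

Proposition~\ref{prop:osc} and~\eqref{eq:hardy} now give $|c|\lesssim_\phi\min(r^{1/2},r^{-1/2})$, uniformly for $t\in I$. We have $(a-c)\cdot[a,b]=(a-c)\cdot[c,b]$ and $(b-c)\cdot[a,b]=(b-c)\cdot[a,c]$, so~\eqref{eq:abc} implies
\[
 \bigl|\partial_-|a-c|\bigr|\lesssim\frac{|c|}r+\frac{|c||b|}{\sqrt r},\qquad
 \bigl|\partial_+|b-c|\bigr|\lesssim\frac{|c|}r+\frac{|c||a|}{\sqrt r}.
\]
By the flux bounds~\eqref{eq:flux}, the right-hand sides have uniformly bounded integrals along the respective null rays. Followed toward $t=0$, each ray meets the initial slice or the axis. Hence $r|\nabla\phi|^2\lesssim_\phi1$.

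It remains to run the standard $H^2$ estimate, cf.~\cite{SS}. Apply a Cartesian derivative $\partial_\alpha$ to (WM) and multiply by $\partial_t\partial_\alpha\phi$. Since $\phi\cdot\partial_t\partial_\alpha\phi=-\partial_t\phi\cdot\partial_\alpha\phi$, we find
\[
 \Bigl|\frac d{dt}\|\nabla^2\phi\|_{L^2_x}^2\Bigr|\lesssim\|F\|_{L^6_x}^3\|\nabla^2\phi\|_{L^2_x},\qquad F=|\nabla\phi| .
\]
On the other hand,
\[
 \|F\|_{L^6_x}^6\lesssim_\phi\int F^4\,dr=-4\int F^3\,\partial_rF\,r\,dr\lesssim\|F\|_{L^6_x}^3\|\nabla^2\phi\|_{L^2_x}.
\]
So $\|\nabla^2\phi\|_{L^2_x}$ grows at most exponentially, and $I=\R$.
\end{proof}

\section{Morawetz and null form estimates}\label{sec:spacetime}

We now turn to bounds that depend on the energy alone, beginning on the axis.

\begin{prop}[Trace estimate]\label{prop:trace}
We have
\[
 \iint_{\R^2}\frac{|M(w')-M(w)|^2}{|w'-w|^2}\,dw\,dw'\lesssim E+E^2 .
\]
\end{prop}

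\begin{proof}
Use~\eqref{eq:poisson} on a slice $t=t_0$, with $w=t_0+e^x$ and $r=e^y$. Then $s^2=\coth\frac{x-y}2$, and~\eqref{eq:ode} becomes
\[
 \partial_yU_x(y)=U_x(y)\sum_\pm L_\pm(x-y)\alpha_\pm(y),\qquad U_x(-\infty)=\Id .
\]
Here $\alpha_\pm(y)=e^yJ_\pm(t_0,e^y)$, and $L_\pm(\tau)=\pm\frac14\bigl(1-(\coth\frac\tau2)^{\pm1/2}\bigr)$ for $\tau>0$. We set $L_\pm=0$ for $\tau\le0$, so that $U_x(y)=U(x):=U_x(x)$ for $y\ge x$. The function $\alpha=|\alpha_+|+|\alpha_-|$ satisfies $\|\alpha\|_{L^2(\R)}^2\lesssim E$. The kernels are integrable and obey
\begin{equation}\label{eq:kernel}
 |L_\pm(\tau)|\lesssim\tau^{-\frac12},\qquad|L_\pm'(\tau)|\lesssim\tau^{-\frac32}\quad(\tau>0),\qquad|\widehat{L_\pm}(\xi)|\lesssim|\xi|^{-\frac12}.
\end{equation}
The last bound follows from the first two by splitting at $\tau=1/|\xi|$ and integrating by parts. We claim that
\begin{equation}\label{eq:U}
 \int_0^\infty\!\!\int_\R|U(x+h)-U(x)|^2\,dx\,\frac{dh}{h^2}\lesssim E+E^2 .
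\end{equation}

With $L_\pm^h=L_\pm(\cdot+h)-L_\pm$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
 U(x+h)U(x)^{-1}-\Id=\sum_\pm\int_{-h}^\infty U_{x+h}(x-\tau)\,L_\pm^h(\tau)\alpha_\pm(x-\tau)\,U_x(x-\tau)^{-1}\,d\tau .
\end{equation}
We replace the two orthogonal factors in the integrand by $U(x+h)$ and $U(x)^{-1}$. To estimate the error, put
\[
 \nu_h(\tau)=\mathbf 1_{\{\tau>0\}}\,\tau^{-\frac12}(1+\tau/h)^{-\frac12},\qquad G_h=\nu_h*\alpha .
\]
For $\tau>-h$, the differential equation and~\eqref{eq:kernel} give
\begin{gather*}
 |U_x(x-\tau)-U(x)|+|U_{x+h}(x-\tau)-U(x+h)|\lesssim(1+|\tau|/h)^{\frac12}\bigl(G_h(x)+G_h(x+h)\bigr),\\
 (1+|\tau|/h)^{\frac12}|L^h_\pm(\tau)|\lesssim\nu_h(\tau)+\nu_h(\tau+h).
\end{gather*}
Hence~\eqref{eq:duhamel} implies
\[
 |U(x+h)-U(x)|\lesssim\sum_\pm|L_\pm^h*\alpha_\pm(x)|+G_h(x)^2+G_h(x+h)^2 .
\]
The linear terms contribute $O(E)$ to~\eqref{eq:U}, by Plancherel's theorem, \eqref{eq:kernel} and $\int_0^\infty|e^{ih\xi}-1|^2h^{-2}dh\sim|\xi|$. For the quadratic terms, observe that $\int_0^\infty\nu_h(\tau)^4h^{-2}dh=\tau^{-3}$ for $\tau>0$. By the Minkowski and Hardy-Littlewood-Sobolev inequalities,
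\[
 \int_\R\int_0^\infty G_h(x)^4\,\frac{dh}{h^2}\,dx\le\bigl\||\cdot|^{-\frac34}*\alpha\bigr\|_{L^4}^4\lesssim E^2 .
\]
This proves~\eqref{eq:U}.

The function $x\mapsto g(t_0,e^x)$ has a derivative of $L^2$ norm $O(E^{1/2})$. By~\eqref{eq:poisson}, the bound~\eqref{eq:U} restricted to $0<h<1$ therefore also holds for $x\mapsto M(t_0+e^x)$. With $w'=t_0+e^{x+h}$ we have
\[
 \frac{dw\,dw'}{|w'-w|^2}=\frac{dx\,dh}{4\sinh^2(h/2)}\le\frac{dx\,dh}{h^2}.
\]
This gives the asserted bound on the region $0<w'-w<(e-1)(w-t_0)$. Finally let $t_0\to-\infty$.
\end{proof}

\begin{prop}[Morawetz estimate]\label{prop:morawetz}
With $\phi^\circ(t,r)=\phi(t,r)-\phi(t,0)$, we have
\[
 \iint\frac{|\phi^\circ|^2+|V|^2}{r^2}\,dr\,dt\lesssim Ee^{CE}.
\]
\end{prop}

\begin{proof}
Integrate Proposition~\ref{prop:osc} against $r^{-2}\,dr\,dt$. For fixed $\theta$, substitute $w'=t+r\cos\theta$, which produces a factor $|\cos\theta|\le1$, and apply Proposition~\ref{prop:trace}.
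\end{proof}

Next we weight a corrected momentum identity by the local energy $\eta$. This is the mechanism of Zhou's div-curl lemma~\cite{Zhou}, where a correction by a radial primitive also appears. Here the error terms are handled by Proposition~\ref{prop:morawetz} instead of a smallness assumption.

\begin{prop}[Null form estimate]\label{prop:null}
We have
\[
 \iint r|N|^2\,dx\,dt\lesssim\iint|a|^2|b|^2\,dr\,dt\lesssim Ee^{CE}.
\]
\end{prop}

\begin{proof}
The first inequality holds because $|N|\le|a||b|/r$. For the second, let
\[
 Q_+=|a|^2-2a\cdot c-2|c|^2,\qquad Q_-=|b|^2-2b\cdot c-2|c|^2 .
\]
From~\eqref{eq:abc} we compute
\begin{gather*}
 \partial_\pm Q_\mp=\frac{3(b-a)\cdot c}r\pm\Bigl(\frac{6|c|^2}r+\frac{c\cdot[a,b]}{\sqrt r}\Bigr),\\
 \partial_+(r|c|^2)=a\cdot c-2|c|^2,\qquad\partial_-(r|c|^2)=2|c|^2-b\cdot c .
\end{gather*}
Set $F_+=\eta Q_+-6r|c|^2|a|^2$ and $F_-=\eta Q_--6r|c|^2|b|^2$. Using~\eqref{eq:flux}, we obtain
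\begin{align*}
 \partial_+F_--\partial_-F_+&=2|a|^2|b|^2-8\bigl(|b|^2a\cdot c+|a|^2b\cdot c\bigr)+10|c|^2\bigl(|a|^2+|b|^2\bigr)\\
 &\quad-12|c|^2a\cdot b+\eta\Bigl(\frac{12|c|^2}r+\frac{2c\cdot[a,b]}{\sqrt r}\Bigr).
\end{align*}
Write $u=|a||b|$ and $v=|c|(|a|+|b|)$. The first line on the right is at least
\[
 2u^2-8uv+10v^2-20|c|^2u\ge\tfrac25u^2-20|c|^2u .
\]
Since $|c|\lesssim(E/r)^{1/2}$ and $0\le\eta\lesssim E$, it follows that
\[
 \partial_+F_--\partial_-F_+\ge\tfrac25u^2-C(E^{\frac12}+E)\frac{|c|\,u}{\sqrt r}\ge\tfrac15u^2-C(E+E^2)\frac{|V|^2}{r^2}.
\]
Integrate over $[-T,T]\times(0,\infty)$. The functions $F_\pm$ vanish at $r=0$ and as $r\to\infty$, and $\int|F_\pm|\,dr\lesssim E^2$ at each time by~\eqref{eq:hardy}. Now apply Proposition~\ref{prop:morawetz} and let $T\to\infty$.
\end{proof}

\section{Dyadic estimates}\label{sec:dyadic}

In view of Lemma~\ref{lem:embedding}, the a priori bound of Theorem~\ref{thm:main} follows from the next proposition.

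\begin{prop}\label{prop:W}
We have $\sum_{k\in\Z}\|\phi_k\|_{W_k}^2\lesssim Ee^{CE}$.
\end{prop}

We prove it at the end of the section, after two lemmas. First we distribute the bounds of Section~\ref{sec:spacetime} among the dyadic scales. With $\omega(r)=r^{3/2}\jp{r}^{-1}$, let
\[
 d_k^2=\iint\Bigl(2^{3k}\jp{2^kr}^{-\frac72}|\phi^\circ|^2+2^{-k}\omega(2^kr)|N|^2\Bigr)dx\,dt+\liminf_{T\to\infty}\sum_\pm\|\nabla\phi_k(\pm T)\|_{L^2_x}^2 .
\]
Summed over $k$, the two weights are $O(r^{-3})$ and $O(r)$ respectively. Propositions~\ref{prop:morawetz} and~\ref{prop:null}, energy conservation and Fatou's lemma give
\begin{equation}\label{eq:d}
 \sum_kd_k^2\lesssim Ee^{CE}.
\end{equation}
The same bound then holds for $D_k=\sum_{j\ge k-4}2^{-\frac34(j-k)}d_j$. A dyadic rescaling of $\phi$ shifts these sequences, so it suffices to study $\psi=P_0\phi$. We write
\[
 \|F\|_\sigma=\|\jp{r}^\sigma F\|_{L^2(\R^{1+2})}.
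\]
Since $\psi=P_0\phi^\circ$, and since $(\Lambda N)^2\le\Lambda(\omega^{-1})\,\Lambda(\omega|N|^2)\lesssim\jp{r}^{-1/2}\Lambda(\omega|N|^2)$, we have
\begin{equation}\label{eq:inputs}
 \|\psi\|_{-\frac74}+\|\nabla_x\psi\|_{-\frac74}+\|\Lambda N\|_{\frac14}\lesssim d_0 .
\end{equation}

\begin{lem}[Local energy decay with a loss]\label{lem:led}
We have $\|\psi\|_{-\frac34}+\|\nabla\psi\|_{-\frac34}\lesssim d_0$.
\end{lem}

\begin{proof}
Multiply $\partial_t^2\psi-\Delta\psi=P_0N$ by $\mathcal M\psi=f(r)\partial_r\psi+h(r)\psi$ and integrate over $[-T,T]\times\R^2$. This gives
\begin{multline*}
 \iint\Bigl(\frac{f'}2|\nabla\psi|^2+\Bigl(\frac f{2r}-h\Bigr)\bigl(|\partial_t\psi|^2-|\partial_r\psi|^2\bigr)-\frac{\Delta h}2|\psi|^2\Bigr)dx\,dt\\
 =\iint P_0N\cdot\mathcal M\psi\,dx\,dt-\Bigl[\int\partial_t\psi\cdot\mathcal M\psi\,dx\Bigr]_{-T}^T .
\end{multline*}
Choose $f=-r\jp{r}^{-3/2}$ and $h=\frac f{2r}-\frac34\jp{r}^{-7/2}$. Then $f'=\frac12\jp{r}^{-3/2}-\frac32\jp{r}^{-7/2}$, and the integrand on the left is
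\[
 \tfrac14\jp{r}^{-\frac32}|\nabla\psi|^2+O\bigl(\jp{r}^{-\frac72}(|\partial_r\psi|^2+|\psi|^2)\bigr).
\]
By~\eqref{eq:inputs} the error term contributes $O(d_0^2)$. The source term is at most a constant times
\[
 \|\Lambda N\|_{\frac14}\bigl(\|\mathbf 1_{\{|t|\le T\}}\nabla\psi\|_{-\frac34}+\|\psi\|_{-\frac74}\bigr),
\]
and the boundary terms are $O(\sum_\pm\|\nabla\psi(\pm T)\|^2_{L^2_x})$. Absorb the factor containing $\nabla\psi$ into the left-hand side and take the lower limit as $T\to\infty$. This bounds $\nabla\psi$, and the bound for $\psi$ follows from~\eqref{eq:bernstein}.
\end{proof}

To bound $\nabla\psi\cdot P_0N$ in $L^1$, we lack a factor $\jp{r}^{-1/2}$. As in~\cite{Tao}, we use the relation $\phi\cdot\nabla\phi=0$, which here supplies exactly this factor.

\begin{lem}\label{lem:orth}
We have $\displaystyle\iint|\partial_+\psi\cdot P_0N|\,dx\,dt\lesssim(1+E)^{\frac12}D_0^2$.
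\end{lem}

\begin{proof}
Write $\mu=(1+E)^{1/2}$, let $\kappa$ be the kernel of $P_0$, and split $\phi=\phi^\flat+\phi^\sharp$ with $\phi^\flat=P_{\le-5}\phi$. Both $\phi$ and $\phi^\flat$ are bounded radial functions with gradients of $L^2_x$ norm $O(E^{1/2})$. Hence, at each time,
\begin{equation}\label{eq:holder}
 |\phi(x)-\phi(y)|+|\phi^\flat(x)-\phi^\flat(y)|\lesssim\mu\jp{x}^{-\frac12}\jp{x-y}^{\frac12}.
\end{equation}
Indeed, this is the Cauchy-Schwarz inequality in $r$ if $|x|\ge1$ and $|x-y|\le|x|/2$, and it is trivial otherwise. Since $P_0N(x)=\int\kappa(x-y)n(y)\phi(y)\,dy$ and $|n|=|N|$, we obtain
\begin{equation}\label{eq:pairing}
 |\partial_+\psi\cdot P_0N|\lesssim\bigl(\mu\jp{r}^{-\frac12}|\nabla\psi|+|\phi\cdot\nabla\psi|\bigr)\Lambda N .
\end{equation}

From $\phi\cdot\nabla\phi=0$ we get
\[
 (\phi\cdot\nabla\psi)(x)=\int\kappa(x-y)\bigl(\phi(x)-\phi(y)\bigr)\cdot\nabla\phi(y)\,dy .
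\]
Insert $\phi=\phi^\flat+\phi^\sharp$ in the difference. The contribution of $\phi^\flat$ is $\phi^\flat\cdot P_0\nabla\phi-P_0(\phi^\flat\cdot\nabla\phi)$. By Fourier support, it is unchanged if $\nabla\phi$ is replaced by $\sum_{|j|\le2}\nabla\phi_j$, after which we apply~\eqref{eq:holder}. For the contribution of $\phi^\sharp$ we use the Cauchy-Schwarz inequality and the bound $\Lambda(|\nabla\phi|^2)\lesssim E\jp{r}^{-1}$ from~\eqref{eq:radial}. Altogether,
\[
 |\phi\cdot\nabla\psi|\lesssim\mu\jp{r}^{-\frac12}\Bigl(\sum_{|j|\le2}\Lambda(\nabla\phi_j)+|\phi^\sharp|+\bigl(\Lambda(|\phi^\sharp|^2)\bigr)^{\frac12}\Bigr).
\]
Rescaled to frequency $2^j$, Lemma~\ref{lem:led} reads
\[
 \iint\jp{2^jr}^{-\frac32}\bigl(2^{3j}|\phi_j|^2+2^j|\nabla\phi_j|^2\bigr)\,dx\,dt\lesssim d_j^2 .
\]
So $\|\phi_j\|_{-3/4}\lesssim2^{-3j/4}d_j$ for $j\ge-4$, and $\|\nabla\phi_j\|_{-3/4}\lesssim d_j$ for $|j|\le2$. Since $\phi^\sharp=\sum_{j\ge-4}\phi_j$, the factor in parentheses in~\eqref{eq:pairing} has $\|\cdot\|_{-1/4}$ norm $O(\mu D_0)$. The lemma now follows from~\eqref{eq:inputs}.
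\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
By scaling, time reversal and~\eqref{eq:d}, it suffices to show that
\begin{equation}\label{eq:goal}
 \int_\R\sup_{r>0}\,\jp{r}\,|\partial_+\psi(v-r,r)|^2\,dv\lesssim(1+E)^{\frac12}D_0^2 .
\end{equation}
We first prove a version with a weaker weight. Since $\partial_-\partial_+\psi=r^{-1}\partial_r\psi+P_0N$ and $|r^{-1}\partial_r\psi|\le|\nabla_x^2\psi|$, frequency localization gives
\[
 H:=|\psi|+|\nabla\psi|+|\partial_-\partial_+\psi|\lesssim\Lambda F,\qquad F=|\nabla\psi|+|P_0N| .
\]
Here $\|F\|_{-3/4}\lesssim d_0$ by Lemma~\ref{lem:led} and~\eqref{eq:inputs}. It follows that $\iint\jp{r}^{-1/2}H^2\,dr\,dt\lesssim d_0^2$. For $r\ge1$ this is the weighted boundedness of $\Lambda$, and for $r\le1$ we use $\Lambda F(t,r)\lesssim\|\jp{r}^{-3/4}F(t)\|_{L^2_x}$. The one-dimensional Sobolev inequality on each ray $t+r=v$ now yields
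\begin{equation}\label{eq:weak}
 \int_\R\sup_{r>0}\,\jp{r}^{-\frac12}\bigl(|\psi|^2+|\partial_+\psi|^2\bigr)(v-r,r)\,dv\lesssim d_0^2 .
\end{equation}

This settles the range $r\le1$ in~\eqref{eq:goal}. For $r\ge1$ consider
\[
 \Xi=\partial_+(\sqrt r\,\psi)=\sqrt r\,\partial_+\psi+\frac\psi{2\sqrt r},\qquad\partial_-\Xi=\sqrt r\,P_0N+\frac\psi{4r^{3/2}}.
\]
By~\eqref{eq:inputs} and Lemmas~\ref{lem:led} and~\ref{lem:orth},
\[
 \iint_{r\ge1}\bigl|\partial_-|\Xi|^2\bigr|\,dr\,dt\lesssim\iint_{r\ge1}\Bigl(|\partial_+\psi\cdot P_0N|+\frac{|\psi||P_0N|}r+\frac{|\psi|^2+|\nabla\psi|^2}{r^2}\Bigr)dx\,dt\lesssim(1+E)^{\frac12}D_0^2 .
\]
The values of $\Xi$ at $r=1$ and the term $\psi/\sqrt r$ are both controlled by~\eqref{eq:weak}. Integrating $\partial_-|\Xi|^2$ along each ray from $r=1$, we arrive at~\eqref{eq:goal}.
\end{proof}

\section{Scattering}\label{sec:scattering}

By time reversal we need only consider $t\to+\infty$. Let $A=\sqrt r\,\partial_+\phi$ and $B=\sqrt r\,\partial_-\phi$. We first show that $\phi$ has a radiation field in the sense of Friedlander~\cite{Friedlander}.

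\begin{lem}\label{lem:radiation}
There is $G\in L^2(\R;\R^{m+1})$ such that
\[
 \lim_{t\to\infty}\int\bigl(|A(t,r)|^2+|B(t,r)-G(t-r)|^2\bigr)\,dr=0 .
\]
\end{lem}

\begin{proof}
Proposition~\ref{prop:W} provides bounds $\sqrt r\,|\partial_\pm\phi_k|\le f_k^\pm(t\pm r)$ with $\sum_k\|f_k^\pm\|_{L^2}^2<\infty$. In particular, the energy of $\sum_{|k|>k_0}\phi_k$ tends to zero as $k_0\to\infty$, uniformly in $t$. Applying the pointwise bounds to the finitely many remaining pieces, we find
\begin{equation}\label{eq:tight}
 \lim_{t\to\infty}\int|A|^2\,dr=0,\qquad\lim_{\rho\to\infty}\,\sup_{t>\rho}\int_0^{t-\rho}|B|^2\,dr=0 .
\end{equation}

Recall that $\phi=\phi_\infty$ for $t-r\le-R$. Fix $\rho$ and consider the strip $-R\le t-r\le\rho$, allowing constants to depend on $\rho$. There $|\phi-\phi_\infty|\lesssim_\phi r^{-1/2}$ by the Cauchy-Schwarz inequality. By (WM),
\[
 \partial_+B=\frac A{2r}-\frac{A\cdot B}{\sqrt r}\,\phi ,
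\]
and $B$ is bounded by Proposition~\ref{prop:global}. If $\Pi$ is the orthogonal projection onto $\phi_\infty^\perp$, it follows that
\[
 |\partial_+\Pi B|\lesssim_\phi\frac{|A|}r,\qquad|\phi_\infty\cdot B|=|(\phi_\infty-\phi)\cdot B|\lesssim_\phi r^{-\frac12}.
\]
By the flux bound, the integral of $|A|/r$ over the part $r\ge r_0$ of an outgoing ray is $O((E/r_0)^{1/2})$. So $B(t,t-u)$ converges as $t\to\infty$ to a limit $G(u)$, uniformly for $u\le\rho$. Fatou's lemma gives $G\in L^2$, and~\eqref{eq:tight} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Global regularity is Proposition~\ref{prop:global}. The bound on $\|\phi\|_S$ follows from Proposition~\ref{prop:W} and Lemma~\ref{lem:embedding}.

To prove scattering, let $\varepsilon>0$. Derivatives of test functions are dense in $L^2(\R)$, so there is $H\in C_c^\infty(\R;\R^{m+1})$ with $\|2H'-G\|_{L^2}<\varepsilon$. For large $t$ set $\tilde\phi=r^{-1/2}H(t-r)$. Lemma~\ref{lem:radiation} gives
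\[
 \limsup_{t\to\infty}\|\nabla(\phi-\tilde\phi)(t)\|_{L^2_x}\lesssim\varepsilon .
\]
Moreover, $(\partial_t^2-\Delta)\tilde\phi=-\frac14r^{-5/2}H(t-r)$ has $L^2_x$ norm $O(t^{-2})$. Let $\mathcal S(t)$ be the unitary group of the free wave equation on $\dot H^1_x\times L^2_x$. By Duhamel's formula, $\mathcal S(-t)\tilde\phi[t]$ converges as $t\to\infty$. Since $\varepsilon$ was arbitrary, $\mathcal S(-t)\phi[t]$ is Cauchy, and its limit is the required pair $(f_+,g_+)$.
\end{proof}

\end{document}
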